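\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Periodic surfaces without ergodic directions]{Periodic translation surfaces without drift and without ergodic directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $\Z^d$-cover without drift of a compact translation surface need not have any ergodic direction, or even any recurrent trajectory. For every $\alpha<1$ we construct such a cover of a square-tiled surface on which the endpoints of every straight segment of large length $t$ are at distance at least $\mathrm{const}\cdot t^\alpha$. We also construct a cover which is recurrent in almost every direction and has a non-constant continuous first integral in every direction.
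\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact translation surface and let $\widetilde M$ be the $\Z^d$-periodic surface determined by an epimorphism
\[(\xi_1,\ldots,\xi_d):H_1(M,\Z)\to\Z^d.\]
For each direction $\theta$ the straight-line flow $(\phi^\theta_t)_{t\in\R}$ preserves the infinite area measure of $\widetilde M$. The cover is \emph{without drift} if $\int_M\xi_i\wedge\omega=0$ for all $i$. This condition is necessary for recurrence in almost every direction, and it is also sufficient when $d=1$ \cite{Ho-We}. It holds for the unfoldings of the periodic wind-tree model and of the billiard in a strip with periodic barriers.

On a compact surface all but countably many directions are minimal \cite{Ka-Ze} and almost all are ergodic \cite{KMS}. On a cover without drift almost every direction may be non-ergodic \cite{FU1,Fr-Hu}. For the billiard in a strip, however, Fr\k{a}czek and Ulcigrai showed that the exceptional set is never empty.

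\begin{theorem*}[\cite{FU2}]
Whatever the length of the barriers, the billiard in a strip with periodic barriers has uncountably many ergodic directions.
\end{theorem*}

Ergodic directions have also been found for $\Z$-covers with a large Veech group and an infinite strip \cite{Hu-We}, for some arrays of Eaton lenses \cite{Ar}, and for wind-tree models over Veech surfaces \cite{Pa}. This raises the following problem. \emph{Does every cover without drift have at least one ergodic direction? Does it at least have a dense trajectory, or a recurrent one?} The negative results in the literature leave out a set of directions. They concern almost every direction \cite{FU1,Fr-Hu,Fr-Sc}, self-similar directions \cite{Tu}, or special sets of directions in which all trajectories diverge \cite{De}.

We answer these questions in the negative. In Section~\ref{sec:escape}, for every $\alpha<1$, we construct a cover without drift of a square-tiled surface and constants $A,t_0>0$ such that
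\[\dist(P,\phi^\theta_tP)\geq A\,t^\alpha\quad\text{for every }\theta,\text{ every }P\text{ and every }t\geq t_0\]
for which $\phi^\theta_tP$ is defined (see Theorem~\ref{thm:escape}). Thus no trajectory is periodic, recurrent or dense. Moreover, all diffusion rates are at least $\alpha$, whereas for wind-tree models with rational parameters every number in $[0,1)$ is a diffusion rate \cite{CHLP}. In Section~\ref{sec:rec} we show that assuming recurrence does not help. We give a cover which is recurrent in almost every direction and has no dense trajectory in any direction (see Theorem~\ref{thm:rec}).

Our method comes from \cite{FU2}. There one takes a double cover of a torus slit symmetrically about the origin and follows the action on homology of the shears prescribed by a continued fraction. The symmetries then provide words in which this action cancels. We keep the symmetric slit and the explicit computation, but take a cyclic cover of large degree $m$. In one eigenspace of the deck group the action stays projectively close to the ordinary Euclidean algorithm, \emph{uniformly in the partial quotients}. So no cancellation can occur, in any direction, and each direction gets a first integral. To see that a trajectory escapes, we evaluate along it the first integral of a transverse direction.

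Several other ideas are borrowed. Contracted cohomology classes are known to give bounded cocycles and invariant functions in typical and in self-similar directions, see \cite{MMY,Bu,FU1,Fr-Sc,Tu}. The splitting of the cohomology of a cyclic cover is used as in \cite{FMZ}. Our continued fraction is that of Rosen \cite{Ro}, and our recurrence argument is that of Avila and Hubert \cite{Av-Hu}. The choice of the surface was suggested by the complex hyperbolic deformations of Fuchsian groups in \cite{Fa-Ko,Gu-Pa}.

In both examples $d$ is large. We do not decide whether a cover without drift with $d=1$ or $d=2$ must have an ergodic direction.

\section{Background material}

\subsection{Covers without drift}\label{sec:covers}
All surfaces are connected. For a compact translation surface $(M,\omega)$ set
\[H^1_{(0)}(M,\Z):=\Big\{\xi\in H^1(M,\Z):\int_M\xi\wedge\omega=0\Big\}.\]
This is a direct summand of $H^1(M,\Z)$, so any basis of it defines an epimorphism $H_1(M,\Z)\to\Z^d$. We denote the corresponding unramified cover by $\widehat M$. It is the maximal $\Z^d$-cover without drift. We equip it with the flat path metric $\dist$. A \emph{straight segment} is a piece of trajectory containing no singular point. Its \emph{holonomy} is the vector of $\R^2$ to which it develops.

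Let $\pi:Y\to M$ be a finite translation cover, possibly branched. Then $\pi^*$ maps $H^1_{(0)}(M,\Z)$ into $H^1_{(0)}(Y,\Z)$. Hence $\pi$ lifts to a map $\widehat Y\to\widehat M$ which preserves holonomies and does not increase distances. Moreover $\widehat{g\cdot M}=g\cdot\widehat M$ for $g\in GL^+(2,\R)$.

A surface is \emph{square-tiled} if, after a dilation, it is a finite cover of $\R^2/\Z^2$ branched only over the origin. In this case $H^1_{(0)}(M,\Z)\otimes\C$ is the whole symplectic orthogonal of $\Re\omega$ and $\Im\omega$, so $d=2\,\mathrm{genus}(M)-2$. On a square-tiled surface every direction of irrational slope is uniquely ergodic \cite{Ve}.

\subsection{Recurrence for $\Z^d$-periodic surfaces}
Denote by $e_\theta$ the unit vector in direction $\theta$. The following is a version of the criterion of \cite{Av-Hu}.

\begin{lemma}\label{lem:AH}
Let $\widetilde M$ be a $\Z^d$-cover of $M$ and let $\theta$ be an ergodic direction on $M$. Suppose that $C_n\subset M$ are cylinders with areas bounded away from zero, whose core curves lift to closed curves in $\widetilde M$ and have holonomies $z_n$ with
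\[|z_n|\to\infty\quad\text{and}\quad |z_n|\,|\det(e_\theta,z_n)|\to0.\]
Then the flow on $\widetilde M$ in direction $\theta$ is recurrent.
\end{lemma}

\begin{proof}
Put $t_n=|z_n|$ and $b_n=|\det(e_\theta,z_n)|$. For a suitable orientation of the core, $|t_ne_\theta-z_n|\leq 2b_n$. Both $b_n$ and its ratio to the height of $C_n$ tend to zero. So, for large $n$, each point $P\in\widetilde M$ over the middle half of $C_n$ stays in one closed cylinder up to time $t_n$, and $\dist(P,\phi^\theta_{t_n}P)\leq1$. By Fatou's lemma, a set of points of positive measure has this property for infinitely many $n$. The orbit of each such point spends infinite time in some compact set. Hence the conservative part of the flow has positive measure. It is invariant under the flow and under the deck group, so it has full measure by the ergodicity on $M$.
\end{proof}

\section{Construction of first integrals}\label{sec:constr}

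Let $m\geq3$ be odd and set
\[\delta:=2\pi/m,\qquad \zeta:=\exp(\delta\sqrt{-1}),\qquad(\vep_0,\vep_1,\vep_2):=(1,0,-1).\]
Let $X=X_m$ be the surface made of unit squares $\Pi_{i,j}$, $i\in\Z/3\Z$, $j\in\Z/m\Z$, where
\begin{equation}\label{eq:glue}
\Pi_{i,j}\text{ has right neighbour }\Pi_{i+1,j}\text{ and upper neighbour }\Pi_{i,j+\vep_i}.
\end{equation}
The translation $\tau:\Pi_{i,j}\mapsto\Pi_{i,j+1}$ has order $m$, and $X/\tau=\R^2/(3\Z\times\Z)$. Thus $X$ consists of $m$ copies of this torus, slit from $(-1,0)$ to $(1,0)$. Crossing the two halves of the slit upwards changes $j$ by $-1$ and $+1$ respectively. For $m=2$ the same gluing would give an affine image of the surface $M(1/3,0)$ of \cite{FU2}.

A loop around one of the three vertices of the torus changes $j$ by $\pm1$ or $\pm2$. Since $m$ is odd, the set $\Sigma$ of vertices of $X$ consists of three cone points of angle $2\pi m$, each fixed by $\tau$. In particular $\widehat X$ is a $\Z^d$-cover with $d=3(m-1)$. Let $\widehat\Sigma\subset\widehat X$ be the preimage of $\Sigma$.

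We will work in the space
\[H:=\{\eta\in H^1(X,\Sigma;\C):\tau^*\eta=\zeta\eta\}.\]
Since $\tau$ fixes $\Sigma$ pointwise, $H$ injects into $H^1(X,\C)$. Its image is orthogonal to the $\tau$-invariant classes $\Re\omega$ and $\Im\omega$, so it lies in $H^1_{(0)}(X,\Z)\otimes\C$. Therefore each $\eta\in H$ has a \emph{primitive} $F:\widehat\Sigma\to\C$, whose increment along any path is the value of $\eta$ on the projection of the path. For deck transformations $\mathbf n\in\Z^d$ we have
\begin{equation}\label{eq:equiv}
F(\mathbf n\cdot P)=F(P)+\eta(\mathbf n),
\end{equation}
where the homomorphism $\mathbf n\mapsto\eta(\mathbf n)$ is non-zero whenever $\eta\neq0$.

\subsection{The action of shears on cohomology}
For $\eta\in H$ let $p_i$ and $q_i$ be its values on the bottom and left sides of $\Pi_{i,0}$, oriented rightwards and upwards. The corresponding values for $\Pi_{i,j}$ are $\zeta^jp_i$ and $\zeta^jq_i$. The only relations come from the boundaries of the squares:
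\[q_{i+1}-q_i=(\zeta^{\vep_i}-1)p_i,\qquad i\in\Z/3\Z.\]
It follows that
\[c:=p_0+p_1+p_2,\qquad q:=q_1,\qquad w:=q_0\]
are linear coordinates on $H\cong\C^3$, and that
\begin{equation}\label{eq:edges}
q_2=q,\qquad p_0=\frac{q-w}{\zeta-1},\qquad p_2=\zeta p_0,\qquad p_1=c-p_0-p_2.
\end{equation}

\begin{lemma}\label{lem:basic}
There are affine automorphisms $f_+,f_-$ of $X$ commuting with $\tau$, with derivatives
\[Df_+=\begin{pmatrix}1&3\\0&1\end{pmatrix},\qquad Df_-=\begin{pmatrix}1&0\\1&1\end{pmatrix},\]
which act on $H$ by
\[f_+^*(c,q,w)=(c,\,q+c,\,w+c),\qquad f_-^*(c,q,w)=\big(c+q+(1+\bar\zeta)w,\,q,\,\bar\zeta w\big).\]
\end{lemma}

\begin{proof}
Each row $\Pi_{0,j}\cup\Pi_{1,j}\cup\Pi_{2,j}$ is a cylinder of circumference $3$ and height $1$. Let $f_+$ be the affine Dehn twist in all rows. It preserves each $p_i$ and adds $c$ to each $q_i$.

Put $(\nu_0,\nu_1,\nu_2)=(-1,0,0)$, so that $\nu_{i+1}=\nu_i+\vep_i$. Let $\Pi'_{i,j}$ be the parallelogram formed by the upper left half of $\Pi_{i,j+\nu_i}$ and the lower right half of its upper neighbour $\Pi_{i,j+\nu_i+\vep_i}$. Its right side is the left side of $\Pi_{i+1,j+\nu_{i+1}}$, which is the left side of $\Pi'_{i+1,j}$. Its top side is the bottom side of $\Pi'_{i,j+\vep_i}$. So the parallelograms are glued according to \eqref{eq:glue}, and the shears $\Pi_{i,j}\to\Pi'_{i,j}$ define $f_-$.

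The pullback by $f_-$ replaces $q_i$ by $\zeta^{\nu_i}q_i$ and $p_i$ by $\zeta^{\nu_i}(p_i+q_{i+1})$. The new value of $c$ is
\[c+(\bar\zeta-1)p_0+\bar\zeta q+q+w.\]
By \eqref{eq:edges} we have $(\bar\zeta-1)p_0=\bar\zeta(w-q)$, which gives the formula.
\end{proof}

By induction, for all $k,n\in\Z$,
\begin{equation}\label{eq:powers}
\begin{aligned}
(f_+^{-n})^*(c,q,w)&=(c,\ q-nc,\ w-nc),\\
(f_-^{-k})^*(c,q,w)&=(c-kq-D_kw,\ q,\ \zeta^kw),\qquad D_k:=(1+\zeta)\frac{\zeta^k-1}{\zeta-1}.
\end{aligned}
\end{equation}
We will need the estimates
\begin{equation}\label{eq:D}
|D_k|\leq2|k|,\qquad|D_k-2k|\leq k^2\delta,\qquad|k+D_k|\geq|k|/2.
\end{equation}
Since $D_{-k}=-\overline{D_k}$, it suffices to check them for $k>0$. The first two follow from $D_k=\sum_{j=0}^{k-1}(\zeta^j+\zeta^{j+1})$. For the third, use $\sin s\geq-s/4$ for $s\geq0$ and $0<\cot(\delta/2)\leq2/\delta$ to get
\[\Re D_k=\cot(\delta/2)\sin k\delta\geq-k/2.\]
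The third estimate is where the symmetry of the slit matters. The term $kq$ in \eqref{eq:powers} comes from the squares $\Pi_{1,j}$, each of which closes up into a vertical cylinder, and it does not oscillate however large $k$ is.

\subsection{Continued fractions and invariant cones}

\begin{definition}
A \emph{marking} is an element $f$ of the group generated by $f_+$ and $f_-$. Its \emph{frame} is the basis $(u,v)$ of $\Z^2$ formed by the columns of $Df$. The parallelograms $f(\Pi_{i,j})$ and their lifts to $\widehat X$ are called \emph{$f$-cells}. For $\eta\in H$ we write $[\eta]_f\in\C^3$ for the coordinates of $f^*\eta$.
\end{definition}

The frames of $ff_+^n$ and $ff_-^k$ are $(u,v+3nu)$ and $(u+kv,v)$ respectively, and $[\eta]_{fg}=g^*[\eta]_f$ for all markings $f,g$.

Let $\ell:\R^2\to\R$ be an \emph{irrational} linear form, that is, one with no zero in $\Z^2\setminus\{0\}$. We call $f$ \emph{$\ell$-reduced} if
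\[x=x(f):=\ell(v)/\ell(3u)\in[-1/2,1/2].\]
Since $x(ff_+^n)=x(f)+n$, every marking can be made $\ell$-reduced without changing $u$. For an $\ell$-reduced $f$ choose $k,n\in\Z$ such that
\[y:=1/x+3k\in[-3/2,3/2],\qquad x':=1/y+n\in[-1/2,1/2].\]
The marking $f':=ff_-^kf_+^n$ is the \emph{successor} of $f$. If $(u',v')$ is its frame, then $y=\ell(3u')/\ell(v)$ and $x'=x(f')$. From $1/|x|\geq2$ and $|1/x+3k|\leq3/2$ we get
\begin{equation}\label{eq:real}
k\neq0,\qquad 2|k|\leq\frac1{|x|}\leq3|k|+\frac32.
\end{equation}
Moreover,
\begin{equation}\label{eq:R}
R:=\frac{|\ell(u)|}{|\ell(u')|}=\frac1{|xy|}\geq\frac43|k|\geq\frac43,\qquad
\frac{|\ell(v)|}{|\ell(v')|}=\frac1{|x'y|}\geq\frac43.
\end{equation}

\begin{remark}\label{rem:group}
Let $e\in\Z^2$ be primitive, with first coordinate not divisible by $3$. Then $e$ or $-e$ is the first vector of the frame of some marking. Indeed, start from the identity and apply the above operations with the integer form $\ell=\det(e,\cdot\,)$. By \eqref{eq:R} the process must stop, so some frame contains $\pm e$. It cannot be the second vector, whose first coordinate is always divisible by $3$.

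Consequently, the matrices $\pm Df$ form the group $\Gamma$ of all elements of $SL(2,\Z)$ with upper right entry divisible by $3$. Indeed, two elements of $\Gamma$ with the same first column differ by a power of $Df_+$.
\end{remark}

For $|x|\leq1/2$ consider the closed complex cone
\[\cone(x):=\big\{(c,q,w)\in\C^3:\ |q-xc|\leq12\delta|c|,\ \ |w-q|\leq5\delta|c|\big\}.\]
Let $m$ be large. In view of \eqref{eq:edges}, if $[\eta]_f=(c,q,w)\in\cone(x)$ then
\begin{equation}\label{eq:edgebound}
|\eta(\gamma)|\leq13|c|\quad\text{for every side $\gamma$ of an $f$-cell.}
\end{equation}

\begin{lemma}\label{lem:cone}
For every $\alpha\in[1/2,1)$ there is $m_\alpha$ such that the following holds for all odd $m\geq m_\alpha$ and all irrational $\ell$. Let $f$ be $\ell$-reduced with successor $f'$, and let $0\neq\eta\in H$. If $[\eta]_{f'}=(c',q',w')\in\cone(x')$, then $[\eta]_f=(c,q,w)\in\cone(x)$ and
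\begin{equation}\label{eq:growth}
|c|\geq R^\alpha|c'|,\qquad |k|\max(|q|,|w|)\leq4|c|,\qquad|nc'|\leq2|c|.
\end{equation}
\end{lemma}

\begin{proof}
Below, $o(1)$ denotes quantities which tend to zero as $m\to\infty$, uniformly in all other data. We can assume that $c'=1$. By \eqref{eq:powers}, the coordinates of $\eta$ in the intermediate marking $ff_-^k=f'f_+^{-n}$ are $(1,q,w'')$, where $q=q'-n$ and $w''=w'-n$. Hence
\[|q-1/y|\leq12\delta,\qquad|w''-q|\leq5\delta.\]
As $|y|\leq3/2$, we have $|q|\geq(1-18\delta)/|y|$. For large $m$ this gives
\[|1/q-y|\leq\frac{27\delta}{1-18\delta}\leq28\delta,\qquad
|w''/q-1|\leq\frac{7.5\,\delta}{1-18\delta}\leq8\delta.\]
Using \eqref{eq:powers} again, $w=\zeta^kw''$ and
\[Z:=c/q=1/q-k-D_kw''/q.\]
Put $\kappa=|k|\geq1$. Since $1/x=y-3k$, the estimates \eqref{eq:D} yield
\begin{equation}\label{eq:three}
\begin{gathered}
|Z-1/x|\leq(28+16\kappa+\kappa^2)\delta,\qquad |w/q-1|\leq(8+\kappa)\delta,\\
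|Z|\geq\kappa/2-2-16\kappa\delta.
\end{gathered}
\end{equation}
We will see that $Z\neq0$. By \eqref{eq:real}, the two quantities to be bounded satisfy
\begin{equation}\label{eq:two}
|q/c-x|\leq\frac{|Z-1/x|}{2\kappa|Z|},\qquad\frac{|w-q|}{|c|}=\frac{|w/q-1|}{|Z|}.
\end{equation}

Suppose first that $\kappa\leq\delta^{-1/2}$. The first two bounds in \eqref{eq:three} are at most $45\kappa^2\delta$ and $9\kappa\delta$. In particular $|xZ-1|\leq23\delta^{1/2}$, so
\[|Z|\geq(1-o(1))/|x|\geq(2-o(1))\kappa.\]
Thus the quantities in \eqref{eq:two} are at most $(45/4+o(1))\delta\leq12\delta$ and $(9/2+o(1))\delta\leq5\delta$. Also $|c|=|Z||q|\geq(1-o(1))R\geq R^\alpha$, because $R\geq4/3$.

Suppose now that $\kappa>\delta^{-1/2}$. For large $m$, \eqref{eq:three} gives
\[|Z-1/x|\leq2\kappa^2\delta,\qquad|w/q-1|\leq\tfrac32\kappa\delta,\qquad|Z|\geq\kappa/3.\]
The quantities in \eqref{eq:two} are then at most $3\delta$ and $\frac92\delta$. Since $1/|x|\leq4\kappa$, we have $|c|\geq(1-o(1))R/12$. This is at least $R^\alpha$ for large $m$, because $R>\delta^{-1/2}$ by \eqref{eq:R}.

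In both cases $|Z|\geq\max(1,\kappa/3)$ and $|w|=|w''|\leq(1+8\delta)|q|$. This gives the second inequality in \eqref{eq:growth}. Finally $|n|\leq|q|+|q'|\leq|c|+1\leq2|c|$.
\end{proof}

\subsection{First integrals}

\begin{notation}
From now on $\alpha\in[1/2,1)$ and $m\geq m_\alpha$, where $m_\alpha$ is large enough for \eqref{eq:edgebound} to hold. The constants implied by $O(\cdot)$ are absolute. In particular, they do not depend on $m$ or $\alpha$.
\end{notation}

\begin{proposition}\label{prop:F}
Let $\ell$ be irrational, let $f_0$ be an $\ell$-reduced marking, and let $f_{s+1}$ be the successor of $f_s$ for $s\geq0$. Denote by $(u_s,v_s)$ the frame of $f_s$. Then there exist $\eta\in H$ and a continuous function $F:\widehat X\to\C$, extending a primitive of $\eta$ and satisfying \eqref{eq:equiv}, such that:
\begin{itemize}
\item[(i)] $[\eta]_{f_s}\in\cone(x(f_s))$ for all $s$, and the first coordinates $c_s$ of these vectors satisfy $c_0=1$ and $|c_s|\leq|\ell(u_s)/\ell(u_0)|^\alpha$;
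\item[(ii)] the oscillation of $F$ on every closed $f_s$-cell is $O(|c_s|)$;
\item[(iii)] $F$ is constant on every straight segment parallel to $\ker\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
For $N\geq0$ consider the set of $\eta\in H$ with $c_0=1$ and $[\eta]_{f_s}\in\cone(x(f_s))$ for all $s\leq N$. It is compact. It is non-empty by Lemma~\ref{lem:cone}: start from any non-zero vector of $\cone(x(f_N))$, go backwards and normalize. These sets decrease with $N$, so they have a common point $\eta$. Now \eqref{eq:growth} gives (i), and also
\begin{equation}\label{eq:decay}
|c_{s+1}|\leq(3/4)^{1/2}|c_s|.
\end{equation}

Fix a primitive $F:\widehat\Sigma\to\C$ of $\eta$. For a marking $f$ let $F_f:\widehat X\to\C$ be its extension by bilinear interpolation on each $f$-cell. This extension is affine on the sides of the cells, hence continuous, and it satisfies \eqref{eq:equiv}. We claim that
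\begin{equation}\label{eq:cauchy}
\sup|F_{f_{s+1}}-F_{f_s}|=O(|c_s|).
\end{equation}
Write $f_{s+1}=gf_+^n$ with $g=f_sf_-^k$. Each side of a $g$-cell is a side of an $f_s$-cell or of an $f_{s+1}$-cell. So, by \eqref{eq:edgebound}, each of the functions $F_{f_s}$, $F_g$, $F_{f_{s+1}}$ has oscillation $O(|c_s|)$ on its own cells.

The markings $f_s$ and $g$ share the vector $v_s$. The sides parallel to $v_s$ cut $\widehat X$ into strips and cylinders. Each of them is affinely covered by $\R\times[0,1]$, in such a way that the $f_s$-cells become unit squares and the $g$-cells become their images under the shear by $\pm k$. If a square and a sheared square have a common interior point, then their lower left corners are joined by at most $|k|$ consecutive edges of $\R\times\{0\}$. On each such edge $|\eta|$ equals $|q|$ or $|w|$, where $[\eta]_{f_s}=(c_s,q,w)$. By \eqref{eq:growth}, the values of $F$ at the two corners differ by at most $4|c_s|$. Hence $F_g-F_{f_s}=O(|c_s|)$.

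The markings $g$ and $f_{s+1}$ share the vector $u_{s+1}$, and the same argument applies with the shear by $3n$. This time the two corners are joined by at most $3|n|$ consecutive edges along the bottom of a row of $f_{s+1}$-cells. The sum of $\eta$ over any three consecutive ones has modulus $|c_{s+1}|$. So the values of $F$ at the corners differ by at most $(|n|+26)|c_{s+1}|$, which is $O(|c_s|)$ by \eqref{eq:growth}. This proves \eqref{eq:cauchy}.

By \eqref{eq:decay} and \eqref{eq:cauchy}, the functions $F_{f_s}$ converge uniformly to a continuous extension $F$ of the primitive, and $F-F_{f_s}=O(|c_s|)$. This gives \eqref{eq:equiv} and (ii).

Finally, take a straight segment with holonomy $z\in\ker\ell$. The coordinates of $z$ in the basis $(u_s,v_s)$ are $\det(z,v_s)$ and $\det(u_s,z)$. They are fixed multiples of $\ell(v_s)$ and $\ell(u_s)$, so they tend to zero by \eqref{eq:R}. For large $s$ the segment therefore passes through at most three $f_s$-cells. Since $c_s\to0$, (iii) follows from (ii).
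\end{proof}

\section{Covers on which every trajectory escapes}\label{sec:escape}

In this section we prove our main result.

\begin{theorem}\label{thm:escape}
Let $M$ be a square-tiled surface and let $0<\alpha<1$. There exist a finite square-tiled branched cover $Y$ of $M$ and constants $A,t_0>0$ such that the endpoints of every straight segment in $\widehat Y$ of length $t\geq t_0$ are at distance at least $At^\alpha$.

In particular, $\widehat Y$ is a $\Z^d$-cover without drift on which every infinite half-trajectory eventually leaves each compact set. It has no periodic or dense trajectory, and no recurrent or ergodic direction.
\end{theorem}

The surface $\widehat X$ itself contains closed cylinders (see Section~\ref{sec:rec}), so the estimate can hold there only for some segments. The next lemma describes such a class of segments. Four affine copies of $X$ will then cover all cases.

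\begin{lemma}\label{lem:escape}
There is $K\geq1$ with the following property. For every $\alpha\in[1/2,1)$ and every sufficiently large odd $m$ there exist $A,t_0>0$ such that, if a straight segment from $P$ to $Q$ in $\widehat X_m$ has holonomy $z$ with $|z|\geq t_0$, and
\begin{equation}\label{eq:approx}
|\det(u,z)|\leq K,\qquad K|u|\leq6|z|
\end{equation}
for some primitive $u\in\Z^2$ with first coordinate not divisible by $3$, then
\[\dist(P,Q)\geq A|z|^\alpha.\]
\end{lemma}

\begin{proof}
Consider the two irrational forms $(z_1,z_2)\mapsto z_1\pm\sqrt2z_2$. Let $\ell$ be one with the larger absolute value at $z$, and let $\ell^*$ be the other. Both have norm less than $2$, and $|\ell(z)|\geq|z|$. The sine of the angle between $u$ and $z$ is at most $K/|z|$. So, if $t_0$ is large in terms of $K$,
\begin{equation}\label{eq:ellu}
|\ell(u)|\geq|u|/2,\qquad|\ell^*(u)|\leq4|\ell(u)|.
\end{equation}
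By Remark~\ref{rem:group}, after changing the sign of $u$ if necessary, there is an $\ell$-reduced marking $f_0$ with frame $(u,v)$. Let $\eta$ and $F$ be given by Proposition~\ref{prop:F}. We will estimate $|F(Q)-F(P)|$ from below using $f_0$, and from above using a later marking $f_s$.

\medskip
\emph{Step 1: the lower bound.} Write $z=3au+bv$ with $a,b\in\R$, and put $x=x(f_0)$ and
\[L:=a+bx=\ell(z)/\ell(3u).\]
By \eqref{eq:approx},
\begin{equation}\label{eq:L}
|b|\leq K,\qquad|L|\geq\frac{|z|}{6|u|}\geq\frac K{36},\qquad|a|\leq|L|+\frac K2=O(|L|).
\end{equation}
The segment passes from one $f_0$-cell to the next at most $3|a|+|b|+2=O(|L|)$ times. Call a passage \emph{horizontal} if it crosses a side parallel to $v$, and \emph{vertical} otherwise. Each cell carries a label $(i,j)$ and has a distinguished corner, the image of the lower left corner of $\Pi_{i,j}$.

Let $p_i,q_i$ be the edge values of $f_0^*\eta$. They are $O(1)$ by \eqref{eq:edgebound}. In a horizontal passage the value of $F$ at the distinguished corner changes by $\pm\zeta^jp_i$, where $(i,j)$ labels the left one of the two cells. In a vertical passage it changes by $\pm\zeta^jq_i$, where $(i,j)$ labels the lower one. The signs are those of $a$ and of $b$ respectively.

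By \eqref{eq:glue}, the index $j$ changes only in vertical passages, and by at most $1$ each time. There are at most $K+1$ of these. Replacing every $\zeta^j$ by its initial value $\zeta^{j_0}$ thus causes a total error $O(\delta K|L|)$.

The index $i$ changes only in horizontal passages, and it runs cyclically through $\Z/3\Z$. Since $p_0+p_1+p_2=c_0=1$, the signed sum of the terms $p_i$ is $a+O(1)$. Since $[\eta]_{f_0}\in\cone(x)$, each $q_i$ is $x+O(\delta)$, so the signed sum of the terms $q_i$ is $bx+O(1+\delta K)$. By Proposition~\ref{prop:F}(ii), passing from $P$ and $Q$ to the distinguished corners of their cells costs $O(1)$. Altogether,
\[F(Q)-F(P)=\zeta^{j_0}L+O(1)+O(\delta K|L|).\]
In view of \eqref{eq:L}, we can fix an absolute constant $K$ so that the first error is at most $|L|/4$. For all large $m$ the second error is also at most $|L|/4$. Therefore
\begin{equation}\label{eq:lower}
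|F(Q)-F(P)|\geq\frac{|L|}2\geq\frac{|z|}{12|u|}.
\end{equation}

\medskip
\emph{Step 2: some frame $(u_s,v_s)$ has size $O(1)$.} Let $e_0,e_1,e_2,\ldots$ be the sequence $u_0,v_0,u_1,v_1,\ldots$. Any two consecutive terms form a basis of $\Z^2$. Put
\[\lambda_r:=|\ell(e_r)|,\qquad\sigma_r:=\ell^*(e_r)/\ell(e_r).\]
Since $\ell\ell^*=z_1^2-2z_2^2$ takes non-zero integer values on $\Z^2\setminus\{0\}$,
\begin{equation}\label{eq:sigma}
|\sigma_r|\lambda_r^2\geq1.
\end{equation}
Moreover,
\[|\sigma_{r+1}-\sigma_r|=\frac{2\sqrt2}{\lambda_r\lambda_{r+1}}.\]
By \eqref{eq:R}, each product $\lambda_r\lambda_{r+1}$ is at most $3/4$ times the previous one. Let $r\geq0$ be the first index with $\lambda_r\lambda_{r+1}<1$. The reciprocals of the earlier products sum to at most $4$, and $|\sigma_0|\leq4$ by \eqref{eq:ellu}. Hence
\[|\sigma_r|\leq4+8\sqrt2<16,\qquad|\sigma_{r+1}|\leq\frac{19}{\lambda_r\lambda_{r+1}}.\]
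Applying \eqref{eq:sigma} to the indices $r$ and $r+1$, we get $\lambda_r\geq1/4$ and
\[1\leq19\lambda_{r+1}/\lambda_r<19/\lambda_r^2.\]
Thus
\[\lambda_r<5,\qquad\lambda_{r+1}<4,\qquad|\ell^*(e_r)|\leq80,\qquad|\ell^*(e_{r+1})|\leq76.\]
So $e_r$ and $e_{r+1}$ lie in a fixed finite set. The vector $e_{r+2}$ is obtained from them by one step of the algorithm for one of our two forms, so it also lies in a fixed finite set. One of the pairs $(e_r,e_{r+1})$, $(e_{r+1},e_{r+2})$ is a frame $(u_s,v_s)$.

\medskip
\emph{Step 3: the upper bound.} For this $s$, Proposition~\ref{prop:F}(i) and \eqref{eq:ellu} give $|c_s|=O(|u|^{-\alpha})$. As the frame has size $O(1)$, a straight piece of length $\rho$ is covered by $O(\rho+1)$ consecutive closed $f_s$-cells. A shortest path from $P$ to $Q$ consists of straight pieces, and all but at most two of them are saddle connections, which have length at least $1$. By Proposition~\ref{prop:F}(ii),
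\[|F(Q)-F(P)|=O\big(|u|^{-\alpha}(\dist(P,Q)+1)\big).\]
Together with \eqref{eq:lower}, this shows that
\[|z|^\alpha\big(|z|/|u|\big)^{1-\alpha}=O\big(\dist(P,Q)+1\big).\]
Since $|z|/|u|\geq1/6$, the lemma follows after increasing $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
We can assume that $\alpha\geq1/2$ and that $M$ covers $T:=\R^2/\Z^2$ with branching only over the origin. Fix $K$ and $m$ as in Lemma~\ref{lem:escape}. Let $\Delta=\operatorname{diag}(3,1)$ and let $\mathcal G$ consist of the four matrices
\[\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\-1&1\end{pmatrix},\quad\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\]
Their first columns span the four lines of $(\Z/3\Z)^2$. For $g\in\mathcal G$ the surface $X^g:=g\Delta^{-1}\cdot X$ is a cover of $T$ branched over points of $\frac13\Z^2/\Z^2$. Let $Y$ be a connected component of the normalized fibre product over $T$ of $M$ and the four surfaces $X^g$. It is tiled by squares of side $1/3$, and it covers each of these five surfaces.

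Take a straight segment in $\widehat Y$ with holonomy $z'$ and length $t\geq K$. The closed rectangle
\[\big\{e\in\R^2:\ |\det(e,z')|\leq K,\ \ |\langle e,z'\rangle|\leq t^2/K\big\}\]
has area $4$. By Minkowski's theorem it contains a primitive vector $e\in\Z^2$, and
\[|e|\leq t/K+K/t\leq2t/K.\]
Choose $g\in\mathcal G$ with $g^{-1}e\equiv(\pm1,0)\pmod3$ and put $B=\Delta g^{-1}$. Then $u:=\frac13Be$ is a primitive integer vector with first coordinate not divisible by $3$.

Project the segment to $\widehat{X^g}$, as in Section~\ref{sec:covers}, and apply $B$. All points of $Y$ over the cone points of $X^g$ are singular, so we get a straight segment in $\widehat X$. Its holonomy is $z=Bz'$. Since $\det B=3$ and $\|B\|\,\|B^{-1}\|\leq9$,
\[|\det(u,z)|=|\det(e,z')|\leq K,\qquad\frac{|u|}{|z|}\leq\frac{3|e|}{t}\leq\frac6K.\]
Thus Lemma~\ref{lem:escape} applies when $t$ is large. The projection does not increase distances, and the four maps $B$ distort lengths by bounded factors. This gives the required estimate.

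It follows that every infinite half-trajectory is a proper curve. So it is neither periodic nor recurrent, and no trajectory is dense. In an ergodic direction almost every trajectory would be dense, and in a recurrent direction almost every trajectory would be recurrent. Hence there are no such directions.
\end{proof}

\section{Recurrent covers without dense trajectories}\label{sec:rec}

On $\widehat Y$ ergodicity fails because all trajectories escape. We now show that it can also fail in every direction on a surface which is typically recurrent.

\begin{theorem}\label{thm:rec}
For every sufficiently large odd $m$, the cover without drift $\widehat X_m$, with $d=3(m-1)$, has the following properties.
\begin{itemize}
\item[(i)] For almost every $\theta$ the flow in direction $\theta$ is recurrent.
\item[(ii)] For every $\theta$ the flow in direction $\theta$ has a non-constant continuous first integral. In particular, it is not ergodic and has no dense trajectory.
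\item[(iii)] Let $D\subset\widehat X_m$ be a compact fundamental domain. For every $\theta$ of irrational slope, the set of $\mathbf n\in\Z^d$ such that some trajectory in direction $\theta$ meets both $D$ and $\mathbf n\cdot D$ lies within bounded distance of a proper linear subspace of $\R^d$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $m\geq m_{1/2}$. Suppose that $\theta$ has irrational slope. Apply Proposition~\ref{prop:F} to $\ell=\det(e_\theta,\cdot\,)$ and any $\ell$-reduced marking. It gives a continuous first integral $F$ satisfying \eqref{eq:equiv} with $\eta\neq0$, so $F$ is unbounded. If a trajectory meets $D$ and $\mathbf n\cdot D$, then $|\eta(\mathbf n)|\leq2\max_D|F|$. This proves (iii), and (ii) for such $\theta$. If $\theta$ is the direction of an integer vector $e$, then the function $z\mapsto\cos(2\pi\det(e,z))$ on $\R^2/\Z^2$ lifts to a non-constant first integral on $\widehat X$. This completes the proof of (ii).

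It remains to prove (i). Let $f$ be a marking with frame $(u,v)$. Since $\vep_0=1$, the cells $f(\Pi_{0,j})$, $j\in\Z/m\Z$, form one cylinder $C_f\subset X$. It has area $m$, its core $\gamma$ has holonomy $mv$, and $\tau_*\gamma=\gamma$. Let $\xi\in H^1_{(0)}(X,\Z)$. The class $\sum_{j=0}^{m-1}(\tau^j)^*\xi$ comes from the torus $X/\tau$, so it is a combination of $\Re\omega$ and $\Im\omega$. It is also orthogonal to both, so it vanishes. Evaluating it on $\gamma$ gives $m\,\xi(\gamma)=0$. Therefore $\gamma$ lifts to closed curves in $\widehat X$.

By Remark~\ref{rem:group}, the matrices $\pm Df$ form a lattice $\Gamma\subset SL(2,\R)$. Let $r_\theta$ be the rotation taking $e_\theta$ to $(0,1)$ and let $G_t=\operatorname{diag}(e^t,e^{-t})$. By the ergodicity of the geodesic flow, almost every point of $SL(2,\R)/\Gamma$ visits every non-empty open set at arbitrarily large times. This property is constant along weak stable leaves, so it holds for $r_\theta\Gamma$ for almost every $\theta$.

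Fix such a $\theta$ of irrational slope. For every $\vep>0$ there are $t>0$ and a marking $f$ with frame $(u,v)$ such that $|G_tr_\theta v|<\vep$. Then
\[|\det(e_\theta,v)|<\vep e^{-t}\quad\text{and}\quad|v|<\vep e^t,\]
so $|v|\,|\det(e_\theta,v)|<\vep^2$. As $\vep\to0$ the lengths of these vectors tend to infinity, because the slope of $\theta$ is irrational. The flow on $X$ in direction $\theta$ is ergodic, so Lemma~\ref{lem:AH}, applied to the cylinders $C_f$, shows that the flow on $\widehat X$ is recurrent.
\end{proof}

\end{document}
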